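\documentclass[reqno]{amsart}
\usepackage{geometry,mathtools,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\crc}{{\mathbb S^1}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\hell}{\mathbb{H}}
\newcommand{\fish}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Lap}{\Delta^{\!\delta}}
\newcommand{\Dp}{\partial^\delta_+}
\newcommand{\Dm}{\partial^\delta_-}
\newcommand{\Dpm}{\partial^\delta_\pm}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\loc}{\textup{loc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{resultA}{Result A}
\newtheorem*{theoremA}{Theorem A}

\title[A short convergence proof for a discretization of the DLSS equation]{A short convergence proof for a structure preserving discretization of the Derrida-Lebowitz-Speer-Spohn equation}
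\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matthes, Rott, Savar\'e and Schlichting introduced a finite difference scheme for the DLSS equation on the circle, and proved that it converges for every initial probability measure. We give a short and elementary proof of their theorem. The a priori estimates all come from the identity behind the Hellinger contraction, which is used twice: to compare a solution with the constant state, and to compare it with its own translate. The entropy, and the discrete functional inequality for its dissipation on which the original proof rests, are not needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about the approximation of the Derrida-Lebowitz-Speer-Spohn (DLSS) equation
\begin{equation}\label{eq:DLSS}
  \partial_t\rho=-\partial_{xx}\bigl(\rho\,\partial_{xx}\log\rho\bigr)
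\end{equation}
on the circle $\crc=\R/\Z$. For a mesh of $N$ cells of length $\delta=1/N$, Matthes, Rott, Savar\'e and Schlichting~\cite{MRSS} proposed the scheme
\begin{equation}\label{eq:scheme}
  \dot\rho_\kappa=-2\,\frac{G_{\kappa+1}-2G_\kappa+G_{\kappa-1}}{\delta^2},
  \qquad
  G_\kappa:=\frac{\sqrt{\rho_{\kappa+1}\rho_{\kappa-1}}-\rho_\kappa}{\delta^2},
  \qquad \kappa\in\Z/N\Z .
\end{equation}
We give a new proof of their main theorem, which is stated in full as Theorem~A in Section~\ref{sct:limit}.

\begin{resultA}
Let $\rho_0$ be any probability measure on $\crc$, and start \eqref{eq:scheme} from the positive approximation \eqref{eq:initial} of $\rho_0$. Along a subsequence $\delta\to0$, the solutions converge in $L^2(0,T;L^2(\crc))$, for every $T>0$, to a weak solution of \eqref{eq:DLSS} with initial datum $\rho_0$. If $\rho_0$ has finite Fisher information, then the limit is globally H\"older continuous in time with respect to the Hellinger distance.
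\end{resultA}

The proof is self-contained. Beyond integration theory and basic Hilbert space facts, it uses only the Picard-Lindel\"of and Arzel\`a-Ascoli theorems.

\subsection{DLSS equation --- background}
Equation \eqref{eq:DLSS} was derived in \cite{DLSS} for the fluctuations of an interface in a spin system. It is also the fourth-order part of the quantum drift diffusion model for semiconductors. Global non-negative weak solutions were constructed in \cite{JP,JM,GST}, and a uniqueness class was identified in~\cite{Fischer}. In \cite{JM,GST}, the central estimate is that the dissipation of the entropy $\int\rho\log\rho$ controls $\sqrt\rho$ in $H^2$.

\subsection{DLSS equation --- the Hellinger contraction}\label{sct:idea}
For smooth positive probability densities, the root $u=\sqrt\rho$ of a solution satisfies $\partial_tu=-\partial_{xxxx}u+(\partial_{xx}u)^2/u$. For two such roots $u$ and $v$, it follows that
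\begin{equation}\label{eq:formal}
  \ddt\int_\crc uv\dd x=\int_\crc uv\Bigl(\frac{\partial_{xx}u}{u}-\frac{\partial_{xx}v}{v}\Bigr)^2\dd x\ge0 .
\end{equation}
So the flow contracts the Hellinger distance $\hell(u^2,v^2):=\|u-v\|_{L^2}$. This monotonicity goes back to J\"ungel and Pinnau \cite{JP} and underlies \cite{Fischer}. The scheme \eqref{eq:scheme} satisfies \eqref{eq:formal} exactly, as was shown in \cite{MRSS}, where this serves to extend the discrete flow to data that are not strictly positive.

Our observation is that this identity already contains the estimates needed for convergence. The choice $v=1$ bounds the space-time integral of $(\partial_{xx}u)^2/u$ by one, whatever the initial datum. Choosing for $v$ a translate of $u$ shows that $\|\partial_xu\|_{L^2}$ does not increase. Together, these facts give $\|\partial_xu(t)\|_{L^2}^2\le1/t$. Hence $u$ is bounded for $t>0$, and the weight $1/u$ can be removed from the first estimate. No chain rule in space is involved, so the argument works on the grid as it stands.

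Both choices have precedents. Bukal \cite{Bukal} built weak solutions of a corrected DLSS equation on the dissipation of the Hellinger distance to the constant state. Matthes, Savar\'e and Schlichting \cite{MSS26} use the same dissipation to prove $H^2$-regularity for the contraction semigroup of the continuous equation on convex domains. Combining contraction with translation invariance is a classical device for scalar conservation laws and their monotone schemes, see \cite{CM}. The passage from weak to strong continuity in time by mollification in space is due to Kru\v{z}kov \cite{Kruzhkov}, and a variant of it appears in \cite{MRSS}.

\subsection{DLSS equation --- earlier convergence proofs for the scheme}
We know of two such proofs, and both are based on the entropy. The original one \cite{MRSS} establishes a discrete version of the entropy dissipation estimate. After a suitable null sum has been added, this reduces to an inequality in two real variables, which is verified in three separate regimes. Initial measures are then handled with discrete logarithmic Sobolev and Gagliardo-Nirenberg inequalities, compactness comes from a generalized Aubin-Lions theorem, and the H\"older bound is derived from two discrete gradient flow structures. Mielke, Schlichting and Stephan \cite{MSS25} pass to the limit in the energy-dissipation balance. Their method covers a larger family of schemes and equations, but it requires bounded initial entropy. The recent study \cite{MS26} of a confined variant of \eqref{eq:scheme} is carried out at fixed mesh size.

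Below, the entropy method is replaced by Proposition~\ref{prp:apriori}, and one interpolation inequality yields both strong compactness and the H\"older bound. Lemma~\ref{lem:identity} is taken from \cite{MRSS} and is reproved here. Once compactness is known, we identify the limit essentially as is done there. We do not recover the discrete entropy dissipation inequality of \cite{MRSS}, which remains of independent interest.

\section{The discretization}

\subsection{Notation}
Let $N\ge2$ and $\delta=1/N$. A \emph{grid function} is a function on $\crc$ that is constant on each cell $I_\kappa:=[(\kappa-\frac12)\delta,(\kappa+\frac12)\delta)$, $\kappa\in\Z/N\Z$. Thus we identify a vector $(f_\kappa)$ with its piecewise constant reconstruction, which is denoted by $\Pi^\delta f$ in \cite{MRSS}. We write $\|\cdot\|_p$ for the norm of $L^p(\crc)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\crc)$. For any function $f$ on $\crc$, set
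\[
  f_\pm:=f(\cdot\pm\delta),\qquad \Dp f:=\frac{f_+-f}\delta,\qquad \Dm f:=\frac{f-f_-}\delta,\qquad \Lap f:=\Dp\Dm f .
\]
By translation invariance of the integral,
\begin{equation}\label{eq:parts}
  \langle\Lap f,g\rangle=-\langle\Dpm f,\Dpm g\rangle=\langle f,\Lap g\rangle\qquad\text{for all }f,g\in L^2(\crc).
\end{equation}
The total variation $\TV(f)$ of a step function is the sum of the absolute values of its jumps. For a grid function,
\begin{equation}\label{eq:sup}
  \TV(f)=\|\Dpm f\|_1\qquad\text{and}\qquad \|f\|_\infty\le|\langle f,1\rangle|+\TV(f).
\end{equation}

On signed measures $\nu$ of total mass zero, we use the dual norm of $\dot W^{2,\infty}(\crc)$,
\[
  \|\nu\|_*:=\sup\Bigl\{\int_\crc\varphi\dd\nu\ :\ \varphi\in W^{2,\infty}(\crc),\ \|\partial_{xx}\varphi\|_\infty\le1\Bigr\}.
\]
The admissible $\varphi$ of mean zero form a compact subset of $C(\crc)$, and together with the constants they span a dense subspace. Therefore $\|\mu-\mu'\|_*$ metrizes weak convergence on the set $\Prob(\crc)$ of probability measures, and makes it a compact metric space.

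With $u=\sqrt\rho$, and since $u_\pm=u\pm\delta\,\Dpm u$, the scheme \eqref{eq:scheme} reads
\begin{equation}\label{eq:flux}
  \dot\rho=-2\Lap G,\qquad G=\frac{u_+u_--u^2}{\delta^2}=u\,\Lap u-\Dp u\,\Dm u .
\end{equation}

\subsection{Properties of the discretization}
We need three statements, which are proved in the next three subsections. The first two are known from \cite{MRSS}.

\begin{lemma}\label{lem:global}
For every positive grid function $\rho(0)$ of unit mass, \eqref{eq:flux} has a unique global solution. It is positive and has unit mass at all times.
\end{lemma}

From now on, a \emph{solution} is one of those from Lemma~\ref{lem:global}. In particular, its root satisfies $\|u\|_2=1$ and $0<\langle u,1\rangle\le1$.

\begin{lemma}\label{lem:identity}
If $u^2$ and $v^2$ are solutions, with $u,v>0$, then
\begin{equation}\label{eq:identity}
  \ddt\langle u,v\rangle=\int_\crc uv\Bigl(\frac{\Lap u}u-\frac{\Lap v}v\Bigr)^2\dd x .
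\end{equation}
\end{lemma}

The constants in the following estimates depend neither on the mesh nor on the initial datum.

\begin{proposition}\label{prp:apriori}
Let $\rho$ be a solution, $u=\sqrt\rho$, and $w(t):=1+2t^{-1/2}$. Then, for all $t>0$,
\begin{gather}
  \|\Dpm u(t)\|_2\le\min\bigl\{t^{-1/2},\|\Dp u(0)\|_2\bigr\},\label{eq:H1}\\
  \TV(\rho(t))\le2\|\Dp u(t)\|_2,\qquad \|\rho(t)\|_\infty\le w(t),\label{eq:TV}\\
  \int_0^\infty\frac{\|\Lap u(r)\|_2^2}{w(r)}\dd r\le1 .\label{eq:H2}
\end{gather}
The first bound in \eqref{eq:TV} also holds at $t=0$. Moreover,
\begin{equation}\label{eq:time}
  \|\rho(t)-\rho(s)\|_*\le9\,(t-s)^{1/4}\qquad\text{whenever }0\le s\le t\le s+1 .
\end{equation}
\end{proposition}

\subsection{Proof of Lemma \ref{lem:global}}
Let $Sf:=f_++f_-$. Writing out the Laplacian in \eqref{eq:flux} gives
\begin{equation}\label{eq:S}
  \delta^4\dot\rho=-2\bigl[(uu_{++}-u_+^2)-2(u_+u_--u^2)+(uu_{--}-u_-^2)\bigr]=2(Su)^2-2u\,S^2u .
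\end{equation}
The right-hand side is smooth on positive grid functions, so there is a unique maximal positive solution on an interval $[0,T)$. Mass is conserved by \eqref{eq:flux}, hence $\rho\le N$, and $\dot\rho$ is bounded. Suppose that $T<\infty$. Then $\rho(T):=\lim_{t\uparrow T}\rho(t)$ exists, has unit mass, and vanishes on some cell. So there is a $\kappa$ with $\rho_\kappa(T)=0<\rho_{\kappa+1}(T)$. By \eqref{eq:S}, $\dot\rho_\kappa(t)$ has a positive limit as $t\uparrow T$. Thus $\rho_\kappa$ is positive and increasing shortly before $T$, which contradicts $\rho_\kappa(T)=0$. \qed

\subsection{Proof of Lemma \ref{lem:identity}}
Insert $S=2+\delta^2\Lap$ in \eqref{eq:S}. The terms of order $1$ and $\delta^2$ cancel, and division by $2\delta^4u$ leaves
\[
  \dot u=-\Lap\Lap u+\frac{(\Lap u)^2}u .
\]
The same equation holds for $v$. By \eqref{eq:parts},
\[
  \ddt\langle u,v\rangle=\int_\crc\Bigl(\frac vu(\Lap u)^2-2\,\Lap u\,\Lap v+\frac uv(\Lap v)^2\Bigr)\dd x ,
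\]
and this is \eqref{eq:identity}. \qed

\subsection{Proof of Proposition \ref{prp:apriori}}
The constant $1$ is a solution. With $v=1$ in \eqref{eq:identity}, and since $0<\langle u,1\rangle\le1$, we find
\begin{equation}\label{eq:D}
  \int_0^\infty D(t)\dd t\le1,\qquad\text{where}\quad D:=\int_\crc\frac{(\Lap u)^2}u\dd x=\ddt\langle u,1\rangle .
\end{equation}
The translate $\rho_+$ is a solution as well. With $v=u_+$ in \eqref{eq:identity}, we find that
\[
  \|\Dpm u\|_2^2=2\delta^{-2}\bigl(1-\langle u,u_+\rangle\bigr)\quad\text{is non-increasing in time.}
\]
Since $\Dp u$ has mean zero, \eqref{eq:sup} and the Cauchy-Schwarz inequality give
\[
  \|\Dp u\|_2^2\le\|\Dp u\|_\infty^2\le\|\Lap u\|_1^2\le\langle u,1\rangle\,D\le D .
\]
Therefore $t\,\|\Dp u(t)\|_2^2\le\int_0^tD\dd r\le1$, and \eqref{eq:H1} is proved.

Next, $\TV(\rho)=\|(u_++u)\,\Dp u\|_1\le2\|\Dp u\|_2$, and \eqref{eq:TV} follows from \eqref{eq:sup} and \eqref{eq:H1}. In particular $\|u\|_\infty\le\sqrt w\le w$. So $\|\Lap u\|_2^2\le wD$, and \eqref{eq:H2} follows from \eqref{eq:D}.

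Finally, $\|\Dpm u\|_2^2=-\langle u,\Lap u\rangle\le\|\Lap u\|_2$, so the flux in \eqref{eq:flux} satisfies $\|G\|_1\le2\|\Lap u\|_2$. If $\|\partial_{xx}\varphi\|_\infty\le1$, then $\|\Lap\varphi\|_\infty\le1$, and by \eqref{eq:H2},
\begin{equation}\label{eq:time2}
  \langle\rho(t)-\rho(s),\varphi\rangle=-2\int_s^t\langle G,\Lap\varphi\rangle\dd r
  \le4\int_s^t\|\Lap u\|_2\dd r\le4\Bigl(\int_s^tw\dd r\Bigr)^{1/2}.
\end{equation}
For $h=t-s\le1$, the last integral is at most $h+4\sqrt h\le5\sqrt h$. Since $4\sqrt5<9$, this proves \eqref{eq:time}. \qed

\section{Continuous limit: Proof of Result A}\label{sct:limit}

As in \cite{MRSS}, a measure $\rho_0\in\Prob(\crc)$ is approximated by the positive grid function
\begin{equation}\label{eq:initial}
  \Upsilon^\delta\rho_0:=\frac{\hat\rho^\delta+\delta}{1+\delta},\qquad\text{where}\quad \hat\rho^\delta_\kappa:=\frac{\rho_0(I_\kappa)}\delta .
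\end{equation}
It has unit mass and converges weakly to $\rho_0$ as $\delta\to0$. The Fisher information is $\fish(\rho_0):=2\|\partial_x\sqrt{\rho_0}\|_2^2$ if $\rho_0$ has a density whose root lies in $H^1(\crc)$, and $\fish(\rho_0):=\infty$ otherwise.

\begin{theoremA}[{\cite[Theorem A]{MRSS}}]
Let $\rho_0\in\Prob(\crc)$, and let $\rho^\delta$ be the solution of \eqref{eq:scheme} with $\rho^\delta(0)=\Upsilon^\delta\rho_0$. There is a weakly continuous curve $\rho:[0,\infty)\to\Prob(\crc)$ with $\rho(0)=\rho_0$, having a density at each $t>0$, such that along a subsequence $\delta\to0$:
\begin{enumerate}[\rm(i)]
  \item $\rho^\delta(t)\to\rho(t)$ in $\dot W^{2,\infty}(\crc)'$, locally uniformly in $t\ge0$;
  \item $\rho^\delta\to\rho$ and $\sqrt{\rho^\delta}\to\sqrt\rho$ strongly in $L^2(0,T;L^2(\crc))$ for every $T>0$;
  \item $\Lap\sqrt{\rho^\delta}\rightharpoonup\partial_{xx}\sqrt\rho$ weakly in $L^2_\loc((0,\infty);L^2(\crc))$;
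  \item $\Dpm\sqrt{\rho^\delta}\to\partial_x\sqrt\rho$ strongly in $L^2_\loc((0,\infty);L^2(\crc))$, for both signs.
\end{enumerate}
For every $\varphi\in C_c^\infty((0,\infty)\times\crc)$, the limit satisfies
\begin{equation}\label{eq:weak}
  \int_0^\infty\!\!\int_\crc\rho\,\partial_t\varphi\dd x\dd t
  =2\int_0^\infty\!\!\int_\crc\partial_{xx}\varphi\,\bigl(\sqrt\rho\,\partial_{xx}\sqrt\rho-|\partial_x\sqrt\rho|^2\bigr)\dd x\dd t .
\end{equation}
If $\fish(\rho_0)<\infty$, then $\hell(\rho(t),\rho(s))\le C|t-s|^{1/24}$ for all $s,t\ge0$, where $C$ depends only on $\fish(\rho_0)$.
\end{theoremA}

In the arXiv version of \cite{MRSS}, the space in (i) is printed without the prime. Step functions do not belong to $\dot W^{2,\infty}(\crc)$, and the dual norm is the one used in the proof there. Item (ii) contains the convergence up to $t=0$ that is announced in \cite[Result A]{MRSS}.

\begin{proof}
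We write $u^\delta:=\sqrt{\rho^\delta}$, and we shall use that $\hell(\eta,\eta')^2\le\|\eta-\eta'\|_1\le2$ for probability densities $\eta,\eta'$.

\medskip\noindent
\textbf{Step 1. The limit curve.}\newline
By \eqref{eq:time}, the curves $\rho^\delta$ are equicontinuous with values in the compact metric space $\Prob(\crc)$. The Arzel\`a-Ascoli theorem provides a subsequence that converges, locally uniformly on $[0,\infty)$, to a weakly continuous curve $\rho$. This is (i), and $\rho(0)=\lim\Upsilon^\delta\rho_0=\rho_0$. No further subsequence will be extracted.

\medskip\noindent
\textbf{Step 2. Strong convergence.}\newline
Fix $t>0$. By \eqref{eq:H1}, \eqref{eq:TV} and Lemma~\ref{lem:interpol} from the Appendix,
\[
  \|\rho^\delta(t)-\rho^{\delta'}(t)\|_1\le4\bigl(1+t^{-1/2}\bigr)\,\|\rho^\delta(t)-\rho^{\delta'}(t)\|_*^{1/3}.
\]
So $\rho^\delta(t)$ is a Cauchy sequence in $L^1(\crc)$. Its limit is a density of $\rho(t)$, and takes values in $[0,w(t)]$ by \eqref{eq:TV}. With $u:=\sqrt\rho$, we thus have
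\[
  \|u^\delta(t)-u(t)\|_2^2+\|\rho^\delta(t)-\rho(t)\|_2^2\le\bigl(1+w(t)\bigr)\,\|\rho^\delta(t)-\rho(t)\|_1 .
\]
The right-hand side tends to zero and is at most $2(1+w(t))$, which is integrable on $(0,T)$. Dominated convergence gives (ii).

\medskip\noindent
\textbf{Step 3. Convergence of the derivatives.}\newline
Let $Q=(\tau,T)\times\crc$ with $0<\tau<T$. Difference quotients of smooth functions converge uniformly, so (ii) implies that $\Dpm u^\delta\to\partial_xu$ and $\Lap u^\delta\to\partial_{xx}u$ as distributions on $Q$. These sequences are bounded in $L^2(Q)$ by \eqref{eq:H1} and \eqref{eq:H2}. Hence $u\in L^2(\tau,T;H^2(\crc))$, and they converge weakly in $L^2(Q)$. This proves (iii). By \eqref{eq:parts}, (ii) and (iii),
\[
  \int_Q|\Dpm u^\delta|^2=-\int_Qu^\delta\,\Lap u^\delta\ \longrightarrow\ -\int_Qu\,\partial_{xx}u=\int_Q|\partial_xu|^2 .
\]
Weak convergence together with convergence of the norms gives (iv).

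\medskip\noindent
\textbf{Step 4. The weak formulation.}\newline
Choose $Q$ such that it contains the support of $\varphi$. Testing \eqref{eq:flux} with $\varphi$ yields
\[
  \int_Q\rho^\delta\,\partial_t\varphi=2\int_Q\Lap\varphi\,\bigl(u^\delta\,\Lap u^\delta-\Dp u^\delta\,\Dm u^\delta\bigr).
\]
Here $\Lap\varphi\to\partial_{xx}\varphi$ uniformly, $\Lap u^\delta$ converges weakly in $L^2(Q)$, and all other factors converge strongly in $L^2(Q)$. The limit is \eqref{eq:weak}.

\medskip\noindent
\textbf{Step 5. H\"older continuity in the Hellinger distance.}\newline
Assume that $u_0:=\sqrt{\rho_0}\in H^1(\crc)$, and set $a:=\|\partial_xu_0\|_2$. Since $(\delta\hat\rho^\delta_\kappa)^{1/2}=\|u_0\|_{L^2(I_\kappa)}$, the triangle inequality gives
\[
  \delta\,\Bigl|\sqrt{\hat\rho^\delta_{\kappa+1}}-\sqrt{\hat\rho^\delta_\kappa}\Bigr|^2\le\|(u_0)_+-u_0\|_{L^2(I_\kappa)}^2 .
\]
Sum over $\kappa$, and note that $z\mapsto\sqrt{(z^2+\delta)/(1+\delta)}$ is $1$-Lipschitz. It follows that
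\[
  \|\Dp u^\delta(0)\|_2\le\bigl\|\Dp\sqrt{\hat\rho^\delta}\bigr\|_2\le\|\Dp u_0\|_2\le a .
\]
By \eqref{eq:H1} and \eqref{eq:TV}, we have $\TV(\rho^\delta(t))\le2a$ for all $t\ge0$. For $|t-s|\le1$, Lemma~\ref{lem:interpol} and \eqref{eq:time} now give
\[
  \|\rho^\delta(t)-\rho^\delta(s)\|_1\le4(1+a)\bigl(9\,|t-s|^{1/4}\bigr)^{1/3}\le9(1+a)\,|t-s|^{1/12}.
\]
The outer inequality is trivial for $|t-s|>1$. It passes to the limit by (i), because the total variation norm of measures is weakly lower semi-continuous. Hence
\[
  \hell(\rho(t),\rho(s))\le3\sqrt{1+a}\;|t-s|^{1/24}\qquad\text{for all }s,t\ge0 .\qedhere
\]
\end{proof}

\begin{remark}
Steps 1--4 apply to any positive initial grid functions of unit mass that converge weakly to $\rho_0$. In the situation of Step 5, one has $\|\rho^\delta(t)\|_\infty\le1+2a$ for all $t\ge0$, so $w$ can be replaced by the constant $1+2a$ in \eqref{eq:H2} and \eqref{eq:time2}. The exponent in \eqref{eq:time} then becomes $1/2$, and the same argument gives the H\"older exponent $1/12$ in place of $1/24$.
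\end{remark}

\appendix
\section{An interpolation inequality on the circle}

\begin{lemma}\label{lem:interpol}
Every step function $f$ on $\crc$ of mean zero satisfies $\|f\|_1\le\bigl(4+\TV(f)\bigr)\|f\|_*^{1/3}$.
\end{lemma}

\begin{proof}
Assume $f\ne0$. For $\eps>0$, consider the symmetric operator
\[
  K\psi(x):=\int_{-1}^1\psi(x+\eps y)\,(1-|y|)\dd y,
  \qquad\text{for which}\qquad
  \partial_{xx}K\psi=\frac{\psi(\cdot+\eps)-2\psi+\psi(\cdot-\eps)}{\eps^2}.
\]
Since $\|f(\cdot+z)-f\|_1\le|z|\TV(f)$, we have $\|f-Kf\|_1\le\eps\TV(f)$. Further,
\[
  \|Kf\|_1=\sup_{\|\psi\|_\infty\le1}\langle f,K\psi\rangle\le4\eps^{-2}\|f\|_* .
\]
Add the two bounds and take $\eps=\|f\|_*^{1/3}$.
\end{proof}

\end{document}
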